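\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Sign retrieval by Rolle's theorem]{Sign retrieval for totally positive
generators of Gaussian type by Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof, based on Rolle's theorem and a geometric series, of
Romero's result that unsigned samples of lower Beurling density greater than
$2$ determine, up to a sign, every real-valued function in a shift-invariant
space with totally positive generator of Gaussian type.
\end{abstract}
\maketitle\thispagestyle{empty}

Throughout this note, $g$ is a \emph{totally positive function of Gaussian
type}. This means that, for some $C_0,\gamma>0$, some integer $m\geq 0$ and
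some $\delta_1,\ldots,\delta_m\in\R$,
\begin{equation}\label{eq_g}
\hat g(\xi)=\int_\R g(x)e^{-2\pi i x\xi}\,dx
=C_0e^{-\gamma\xi^2}\prod_{\nu=1}^m(1+2\pi i\delta_\nu\xi)^{-1},
\qquad \xi\in\R.
\end{equation}
The associated \emph{shift-invariant space} is
\[
V^\infty(g)=\Big\{\sum_{k\in\Z}c_k\,g(\cdot-k): c\in\ell^\infty(\Z)\Big\}.
\]
By \eqref{eq_g}, $g$ is a real-valued Schwartz function. These series may
therefore be differentiated term by term, and, by taking real parts, a
real-valued member of $V^\infty(g)$ can be written with real coefficients.

The size of a set $\Lambda\subseteq\R$ is measured by its \emph{lower Beurling
density}
\[
D^-(\Lambda)=\liminf_{r\to\infty}\,\inf_{x\in\R}
\frac{\#\big(\Lambda\cap[x-r,x+r]\big)}{2r}.
\]
Our aim is an elementary and self-contained proof of the following theorem of
Romero \cite[Theorem 1]{Rom}, in which $\Lambda$ need not be separated.

\begin{theorem}[Sign retrieval]\label{th_main}
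Let $g$ be given by \eqref{eq_g}, and let $\Lambda\subseteq\R$ satisfy
$D^-(\Lambda)>2$. If two real-valued functions $f_1,f_2\in V^\infty(g)$ have
the same absolute value at each point of $\Lambda$, then $f_1\equiv f_2$ or
$f_1\equiv-f_2$.
\end{theorem}

Gr\"ochenig \cite{Gro} proved this for $m=0$ and separated $\Lambda$, by means
of the sampling theorem in \cite{GRS18}. The proof of the general case in
\cite{Rom}, which builds on \cite{GRS18,GRS20}, starts from the fact that
$\Lambda$ is covered by the zeros of $f_1+f_2$ and $f_1-f_2$. Because $D^-$ is
not subadditive, these zeros are measured with an auxiliary circular density,
which is compared with $D^-$ by counting lattice points in disks. For $m=0$ the
circular density of a zero set is bounded through analytic continuation, the
periodicity of the complex zeros, and Jensen's formula. An interlacing argument
then carries the bound from $m-1$ to $m$.

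We also count the zeros of $f_1\pm f_2$, but we do so on a common interval,
where the two counts can simply be added. No complex analysis, auxiliary
density or sampling theorem is needed. The zeros are counted with the maximal
term and the central index, two notions borrowed from the classical theory of
power series \cite[Part Four, Chapter 1]{PS}. Put $a=\pi^2/\gamma$ and, for a
non-zero sequence $c\in\ell^\infty(\Z)$, let
\[
T_k(x)=|c_k|\,e^{-a(x-k)^2},\qquad M(x)=\max_{k\in\Z}T_k(x),\qquad x\in\R.
\]
The maximum is attained, and $0<M(x)\leq\|c\|_\infty$. The \emph{central index}
$\kappa(x)$ is the largest $k$ at which it is attained.

\begin{theorem}[Counting zeros]\label{th_zeros}
Let $f=\sum_k c_k\,g(\cdot-k)$, where $c$ is real, bounded and non-zero. Let
$s<t$ and $N=\kappa(t)-\kappa(s)$. Then $N\geq0$, and, whenever
$e^{2aL}\geq4(N+1)$, the function $f$ has at most $N+m$ distinct zeros in
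$[s+L,t-L]$.
\end{theorem}

To deduce sign retrieval we only have to choose $t$ well.

\begin{proof}[Proof of Theorem \ref{th_main} from Theorem \ref{th_zeros}]
Suppose that neither of the functions $f_\pm=f_1\pm f_2$ vanishes identically.
Write them with real coefficients, and let $M_\pm$ and $\kappa_\pm$ be the
corresponding maximal terms and central indices. Evaluating at $t+1$ the term
that is maximal at $t$ gives
\begin{equation}\label{eq_growth}
M_\pm(t+1)\geq M_\pm(t)\,e^{a(2\kappa_\pm(t)-2t-1)}.
\end{equation}
Consequently, there are infinitely many positive integers $t$ with
\[
\kappa_+(t)+\kappa_-(t)\leq 2t+1,
\]
since otherwise the positive and bounded sequence $M_+(t)M_-(t)$ would
eventually grow by a factor of at least $e^{2a}$ at every step.

For such $t$, the non-negative numbers $N_\pm=\kappa_\pm(t)-\kappa_\pm(0)$
satisfy $N_++N_-\leq2t+C$, with $C$ independent of $t$. So Theorem
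\ref{th_zeros} applies to both $f_+$ and $f_-$ with $s=0$ and
$L=\frac1{2a}\log(8t+4C+4)$. As each point of $\Lambda$ is a zero of $f_+$ or
of $f_-$,
\[
\#\big(\Lambda\cap[L,t-L]\big)\leq N_++N_-+2m\leq 2t+C+2m.
\]
This interval has length $t-O(\log t)$, and $t$ can be arbitrarily large. Hence
$D^-(\Lambda)\leq2$, a contradiction.
\end{proof}

All the intervals used above lie in $(0,\infty)$. In Theorem \ref{th_main} it
is therefore enough to assume that $|f_1|=|f_2|$ at the positive points of
$\Lambda$.

For Theorem \ref{th_zeros} we need a familiar form of Rolle's theorem. We write
$\partial=d/dx$, and denote by $Z(u,I)$ the number, possibly infinite, of
distinct zeros of a function $u$ in an interval $I$.

\begin{lemma}\label{lemma_rolle}
If $u:\R\to\R$ is smooth and $P$ is a non-zero real polynomial without non-real
roots, then $Z(u,I)\leq Z(P(\partial)u,I)+\deg P$.
\end{lemma}
\begin{proof}
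For $\beta\in\R$, the function
$(\partial-\beta)u=e^{\beta x}(e^{-\beta x}u)'$ has a zero strictly between any
two zeros of $u$. Apply this to the linear factors of $P$ in turn.
\end{proof}

We use the lemma twice: first to pass from $g$ to a Gaussian, as in
\cite[Lemma 5.1]{GRS18} and \cite{Rom}, and then to delete the terms between
$\kappa(s)$ and $\kappa(t)$. Deleting terms by differentiation is the classical
way to prove Descartes' rule of signs \cite[Part Five, Chapter 1]{PS}. For
polynomials, Forsg{\aa}rd, Novikov and Shapiro \cite[Lemmas 20 and 21]{FNS}
combine Rolle's theorem with the observation that two maximal terms of equal
sign dominate both tails. Steps 2 and 3 below are a version of that idea for
two-sided series.

\begin{proof}[Proof of Theorem \ref{th_zeros}]
Write $p=\kappa(s)$, $q=\kappa(t)$ and $I=[s+L,t-L]$. Then $c_p,c_q\neq0$ and
$N=q-p$.

\smallskip
\noindent\emph{Step 1}. Let $Q(y)=\prod_{\nu=1}^m(1+\delta_\nu y)$. By
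\eqref{eq_g}, $Q(\partial)g(x)=C_1e^{-ax^2}$ with $C_1>0$, so
\[
Q(\partial)f(x)=C_1e^{-ax^2}F(x),\qquad\text{where }
F(x)=\sum_{k\in\Z}c_k\,e^{-ak^2}e^{2akx}.
\]
Lemma \ref{lemma_rolle} gives $Z(f,I)\leq Z(F,I)+m$. It remains to show that
$N\geq0$ and $Z(F,I)\leq N$.

\smallskip
\noindent\emph{Step 2}. The quotient $T_k(x)/T_p(x)$ is a constant multiple of
$e^{2a(k-p)x}$ and is at most $1$ at $x=s$. Together with the same observation
for $q$ and $t$, this gives, for all $k\in\Z$ and $x\in\R$,
\[
\frac{T_k(x)}{T_p(x)}\leq e^{2a(k-p)(x-s)},\qquad
\frac{T_k(x)}{T_q(x)}\leq e^{2a(k-q)(x-t)}.
\]
In particular, $1\leq T_q(t)/T_p(t)\leq e^{2aN(t-s)}$, so $N\geq0$. Moreover,
since $e^{2aL}\geq 4(N+1)$, for $x\in I$ and $j\geq1$ we have
\begin{equation}\label{eq_tails}
T_{p-j}(x)\leq\frac{T_p(x)}{4^j(N+1)^j},\qquad
T_{q+j}(x)\leq\frac{T_q(x)}{4^j(N+1)^j}.
\end{equation}

\smallskip
\noindent\emph{Step 3}. With $\binom yN=y(y-1)\cdots(y-N+1)/N!$, consider the
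real polynomial
\[
P(y)=\sgn(c_p)\binom{q-y}{N}+\sgn(c_q)\binom{y-p}{N},
\]
of degree at most $N$. If $N\geq1$, then $P(p)=\sgn(c_p)$, $P(q)=\sgn(c_q)$,
and $P$ vanishes at the $N-1$ integers in between, which leaves no room for a
pair of non-real roots. If $N=0$, then $P$ is the constant $2\sgn(c_p)$. In
both cases $P$ satisfies the hypothesis of Lemma \ref{lemma_rolle}, and
\[
\sum_{k=p}^qP(k)\,c_k\,e^{-a(x-k)^2}=T_p(x)+T_q(x).
\]
At the remaining integers, $k=p-j$ or $k=q+j$ with $j\geq1$,
\[
|P(k)|\leq\binom{N+j}{N}+\binom{N+j-1}{N}
\leq2\prod_{l=1}^j\frac{N+l}{l}\leq2(N+1)^j.
\]
Differentiating $F$ term by term and using \eqref{eq_tails}, we find for
$x\in I$ that
\begin{align*}
e^{-ax^2}P\big(\tfrac{\partial}{2a}\big)F(x)
&=\sum_{k\in\Z}P(k)\,c_k\,e^{-a(x-k)^2}\\
&\geq\big(T_p(x)+T_q(x)\big)\Big(1-2\sum_{j\geq1}4^{-j}\Big)>0.
\end{align*}
Thus $P(\frac{\partial}{2a})F$ has no zeros in $I$, and Lemma
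\ref{lemma_rolle} yields $Z(F,I)\leq N$.
\end{proof}

The proof of Theorem \ref{th_main} is now complete. The following remark is not
needed for it, and shows that the finer statements in \cite{Rom} are not lost.

\begin{remark}
The circular density of \cite{Rom} is
\[
D^+_{\mathrm{circ}}(\Lambda)=\limsup_{r\to\infty}\frac4{\pi r^2}
\int_0^r\sum_{\lambda\in\Lambda\cap[-t,t]}\sqrt{t^2-\lambda^2}\,\frac{dt}t,
\]
and \cite[Theorem 2]{Rom} asserts that $D^+_{\mathrm{circ}}(\{f=0\})\leq1$ for
every non-zero $f\in V^\infty(g)$. By subadditivity, this gives sign retrieval
whenever $D^+_{\mathrm{circ}}(\Lambda)>2$. To derive the bound from Theorem
\ref{th_zeros}, we may assume that $f$ and its coefficients are real, by
passing to a non-zero real or imaginary part. Put $n(u)=Z(f,[-u,u])$ and
$N_t=\kappa(t)-\kappa(-t)\geq0$ for $t\geq0$. As in \eqref{eq_growth},
\[
M(t+1)M(-t-1)\geq M(t)M(-t)\,e^{2a(N_t-2t-1)}.
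\]
Multiplying over $t=0,\ldots,R$ gives $\sum_{t=0}^RN_t\leq(R+1)^2+O(1)$. Hence
one positive integer $L=O(\log R)$ satisfies $e^{2aL}\geq4(N_t+1)$ for all
these $t$, and, for large $R$,
\[
\int_0^{R-L}n(u)\,du\leq\sum_{t=L+1}^Rn(t-L)
\leq\sum_{t=L+1}^R(N_t+m)\leq R^2+O(R).
\]
Therefore $A(u):=\int_0^un(v)\,dv=\sum_{f(\lambda)=0}(u-|\lambda|)_+$ is finite
and at most $(1+o(1))u^2$ as $u\to\infty$. Finally,
\[
\int_0^r\sum_{\substack{f(\lambda)=0\\|\lambda|\leq t}}
\sqrt{t^2-\lambda^2}\,\frac{dt}t
=\int_0^r\frac{A(u)\,du}{\sqrt{r^2-u^2}}\leq(1+o(1))\frac{\pi r^2}4,
\]
where the equality holds because each zero $\lambda\in[-r,r]$ contributes
$\sqrt{r^2-\lambda^2}-|\lambda|\arccos(|\lambda|/r)$ to both integrals.
\end{remark}

\end{document}
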